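\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Zn}{\mathcal{Z}_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{A sharp Misiurewicz theorem for Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\kappa>0$, the Julia set of $\kappa e^z$ is the whole plane exactly when $\kappa>1/e$. Tsantaris proved a partial analogue for the Zorich maps $\Zn$ built from a symmetric $L$ bi-Lipschitz map and a scale factor $\lambda$: the Julia set is $\R^3$ if $\lambda>L^5$ and $\nu>\sqrt{2L/\lambda}$. We show that the exact range of parameters is $\nu\lambda>1/e$, and that the symmetry can be replaced by invariance of the vertical axis. We also find the best bound that can replace $L^5$ in this statement. As $L\to\infty$ it is
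\[\tfrac{2}{\pi}L^2\bigl(\log L+\log\log L+1+o(1)\bigr),\]
and there are counterexamples for every smaller scale factor. In dimension $d\geq4$ the best bound has order $L^{d-1}$. Finally, for the standard Zorich map $Z$, with no rescaling, the Julia set of $\kappa Z$ is $\R^3$ if and only if $\kappa>1/e$.
\end{abstract}

\maketitle

\section{Introduction}

The dynamics of the exponential maps $E_\kappa(z)=\kappa e^z$, $\kappa>0$, change abruptly at $\kappa=1/e$. Up to this value the Julia set is a nowhere dense union of curves, described by Devaney and Krych \cite{DK}. Beyond it the Julia set is the whole plane. For $\kappa=1$ this is a theorem of Misiurewicz \cite{Mis}, whose argument extends to all $\kappa>1/e$.

In higher dimensions the role of the exponential is taken by the quasiregular maps of Zorich \cite{Zor}, and a Julia set for such maps was defined by Bergweiler and Nicks \cite{BN}. For small parameters the picture of Devaney and Krych persists \cite{Ber,BN}. In this paper we ask when Misiurewicz's theorem persists in its full range.

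We recall the construction, see \cite[\S6.5.4]{IM} and \cite{Tsa}. Our main concern is dimension $d=3$, but we give it for general $d$. Write $p(x)=(x_1,\dots,x_{d-1})$ and $Q=[-1,1]^{d-1}$. Let $\h$ be a sense-preserving $L$ bi-Lipschitz map of $Q$ onto the hemisphere $\{x\in\R^d:|x|=1,\ x_d\geq0\}$, all distances being Euclidean. Reflections in the faces of $Q$ and in the equator extend $\h$ to an $L$-Lipschitz map of $\R^{d-1}$ onto the sphere. Explicitly, for $u\in Q$ and $j\in\Z^{d-1}$,
\begin{equation}\label{ext}
\h\Bigl(\bigl(2j_i+(-1)^{j_i}u_i\bigr)_{i<d}\Bigr)=\bigl(p(\h(u)),\,(-1)^{j_1+\dots+j_{d-1}}\h_d(u)\bigr).
\end{equation}
The Zorich map with scale factor $\lambda>0$ and parameter $\nu>0$ is
\[\Zn(x)=\nu\lambda e^{x_d}\,\h\bigl(p(x)/\lambda\bigr).\]
We call $\h$ \emph{centred} if $\h(0)=e_d$. This means that the $x_d$-axis is invariant, and $\Zn$ then acts on it as $E_{\nu\lambda}$. For $d=3$ we call $\h$ \emph{symmetric} if $\h_1(s,s)=\h_2(s,s)$ and $\h_1(s,-s)=-\h_2(s,-s)$ for all $s$. Symmetric maps are centred.

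The closest earlier result is due to Tsantaris \cite[Theorem 1]{Tsa}: if $d=3$, $\h$ is symmetric, $\lambda>L^5$ and $\nu>\sqrt{2L/\lambda}$, then $\J(\Zn)=\R^3$. These hypotheses force $\nu\lambda>\sqrt2L^3$. The symmetry is central to the proof, since it gives two invariant planes whose preimages cut space into regions where $\Zn$ is injective. The exact analogue of the planar theorem would be
\begin{equation}\tag{M}\label{M}
\text{for every }\nu>0,\qquad \J(\Zn)=\R^d\iff \nu\lambda>1/e .
\end{equation}
This is a property of the pair $(\h,\lambda)$. Our first theorem establishes it for all the scale factors allowed in \cite{Tsa}, without symmetry.

\begin{theorem}\label{five}
Let $d=3$ and let $\h$ be centred and $L$ bi-Lipschitz. Then \eqref{M} holds for all $\lambda\geq L^5$.
\end{theorem}

One might hope that \eqref{M} needs no condition on $\lambda$. This is false, and our main theorem determines the right condition up to an error $o(L^2)$. Put
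\[\Lambda_\eps(L)=\frac2\pi L^2\bigl(\log L+\log\log L+1+\eps\bigr).\]

\begin{theorem}\label{main}
Let $d=3$ and $0<\eps<1$. For all sufficiently large $L$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda\geq\Lambda_\eps(L)$, then \eqref{M} holds for every centred $L$ bi-Lipschitz map $\h$.
\item If $0<\lambda\leq\Lambda_{-\eps}(L)$, then there are a symmetric $L$ bi-Lipschitz map $\h$ and a parameter $\nu$ with $\nu\lambda>1/e$ such that $\J(\Zn)\neq\R^3$.
\end{enumerate}
\end{theorem}

For a particular $\h$ one can do better than the worst case. The usual explicit choice is
\[\h_0(u)=\Bigl(\frac{u}{|u|}\sin\frac{\pi|u|_\infty}{2},\ \cos\frac{\pi|u|_\infty}{2}\Bigr),\qquad |u|_\infty=\max_i|u_i|.\]
With $\lambda=\pi/2$ it gives the \emph{standard Zorich map} $Z(x)=e^{x_3}\h_0(2p(x)/\pi)$, used for example in \cite{AF,FN,FP}. On each of the planes $x_1=0$ and $x_2=0$ this map is a copy of $e^z$. It is not covered by the theorem of Tsantaris.

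\begin{theorem}\label{standard}
Let $d=3$ and $\h=\h_0$. Then \eqref{M} holds for all $\lambda\geq\pi/2$. In particular, for $\kappa>0$ we have $\J(\kappa Z)=\R^3$ if and only if $\kappa>1/e$.
\end{theorem}

From dimension four on, the logarithm disappears.

\begin{theorem}\label{higher}
For $d\geq4$ there are constants $c_d,C_d>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda\geq C_dL^{d-1}$, then \eqref{M} holds for every centred $L$ bi-Lipschitz map $\h$.
\item If $L$ is large and $0<\lambda\leq c_dL^{d-1}$, then \eqref{M} fails for some centred $L$ bi-Lipschitz map $\h$.
\end{enumerate}
\end{theorem}

\begin{remark}
Whenever we prove that $\J(\Zn)=\R^d$, we obtain more precisely that the forward images of any non-empty open set cover $\R^d\setminus\{0\}$. The hypothesis that $\h$ is centred cannot be omitted, see Section \ref{secq}.
\end{remark}

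Without invariant planes the iterates may fold an open set many times, so we do not follow volumes forwards. We estimate the measure of preimages instead, summing over all inverse branches, and deduce that almost every orbit can accumulate only on the axis and at infinity. Such orbits lie in the Julia set. The weight used in Section \ref{secm} is suggested by Misiurewicz's inequality \cite[Lemma 1]{Mis} and its Jacobian version \cite[Lemma 4]{Tsa}, which concern one branch at a time. The summation over branches is in the spirit of Thurston's contraction principle for quadratic differentials \cite{DH}. Cutting an orbit into pieces that follow the orbit of $0$ is familiar from the work of Lyubich \cite{Lyu} and Rees \cite{Rees} on $e^z$.

Section \ref{secp} reduces \eqref{M} to a statement about almost every orbit. Section \ref{secm} contains the proofs of Theorems \ref{five} and \ref{standard}. Parts (a) of Theorems \ref{main} and \ref{higher} are proved in Section \ref{secu}, and parts (b) in Section \ref{sece}. We end with a remark and two questions.

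\section{Preliminaries and a criterion for property (M)}\label{secp}

Following \cite{BN}, a point belongs to the Julia set $\J(f)$ if for each of its neighbourhoods $U$ the complement of $\bigcup_{n\geq1}f^n(U)$ has conformal capacity zero. The complement of $\J(f)$ is the \emph{quasi-Fatou set}. We only need to know that a point has capacity zero and a ball does not. In particular, a bounded open set that some iterate maps into itself lies in the quasi-Fatou set.

In this section $d\geq2$, $\lambda>0$ is arbitrary and $\h$ is centred. Throughout the paper we write
\[f=\Zn,\qquad \kappa=\nu\lambda,\qquad a=L/\lambda,\]
and $\A$ is the $x_d$-axis. If $\kappa\leq1/e$, then $f$ maps the open unit ball into itself, so $\J(f)\neq\R^d$. This is one half of \eqref{M}. \emph{Until the end of Section \ref{secu} we assume that $\kappa>1/e$.}

The map $\h$ sends $\partial Q$ onto the equator. The image of the segment $[0,e_1]$ joins the pole to the equator, so $L\geq\pi/2$. Considering opposite vertices of $Q$ gives $L\geq\sqrt{d-1}$.

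For an orbit $z_k=f^k(z_0)$ we put $r_k=|z_k|$ and $\rho_k=|p(z_k)|$. We write $t_k$ for the last coordinate of $z_k$ and $\theta_k$ for the angle between $z_k$ and $e_d$. Since $\h$ multiplies lengths of curves by at most $L$,
\begin{equation}\label{upper}
r_{k+1}=\kappa e^{t_k},\qquad \theta_{k+1}\leq a\rho_k,\qquad \rho_{k+1}\leq ar_{k+1}\rho_k .
\end{equation}
If $\rho_k\leq\lambda$, then $\theta_{k+1}\leq\pi/2$. Applying the lower Lipschitz bound to the distances from the equator and from the pole, we get
\begin{equation}\label{lower}
\frac\pi2-\theta_{k+1}\geq\frac{1-\rho_k/\lambda}{L},\qquad
\rho_{k+1}\geq\frac{r_{k+1}\rho_k}{\sqrt2L\lambda}\qquad(\rho_k\leq\lambda).
\end{equation}
Fix $0<\eta<1/a$ so small that $\kappa'=\kappa\cos(a\eta)>1/e$. By \eqref{upper},
\begin{equation}\label{climb}
\rho_k\leq\eta\quad\Longrightarrow\quad t_{k+1}\geq E_{\kappa'}(t_k).
\end{equation}
Recall that every real orbit of $E_{\kappa'}$ tends to infinity faster than any geometric sequence.

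On each beam $T_j=\lambda(Q+2j)\times\R$, $j\in\Z^{d-1}$, the map $f$ is injective and locally bi-Lipschitz. So preimages of null sets are null, the chain rule holds almost everywhere, and we may change variables. Let $J_\h\geq L^{1-d}$ be the $(d-1)$-dimensional Jacobian of $\h$. The partial derivatives of $\h$ are orthogonal to $\h$, and therefore
\begin{equation}\label{jac}
|\det Df(x)|=\lambda^{1-d}|f(x)|^dJ_\h\bigl(p(x)/\lambda\bigr)\geq (L\lambda)^{1-d}|f(x)|^d\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{cover}
Let $c=1/(2+2L\lambda)$. For all $x\in\R^d$ and $\delta>0$,
\[f(B(x,\delta))\supset B\bigl(f(x),|f(x)|\min\{c\delta,1/2\}\bigr).\]
\end{lemma}

\begin{proof}
Let $w\in\R^{d-1}$ and let $\xi$ be a unit vector at angle $\phi$ from $\h(w)$. We claim that $\xi$ has an $\h$-preimage within $L\phi$ of $w$. Choose a cube $Q+2j$ containing $w$. The claim is clear if $\xi\in\h(Q+2j)$. Otherwise a shortest arc from $\h(w)$ to $\xi$ meets the equator at a point $\h(w_1)$ with $w_1\in\partial(Q+2j)$. A cube sharing a face with $Q+2j$ contains both $w_1$ and a preimage $w_2$ of $\xi$, and $|w-w_1|+|w_1-w_2|\leq L\phi$.

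Now let $|y-f(x)|=s|f(x)|$ with $s<\min\{c\delta,1/2\}$. The angle between $y$ and $f(x)$ is at most $2s$, and so is $\bigl|\log(|y|/|f(x)|)\bigr|$. Hence $y$ has a preimage within $2s(1+L\lambda)<\delta$ of $x$.
\end{proof}

The next lemma is essentially \cite[Proposition 1]{Tsa}. We include a proof, along the same lines, because our hypotheses are weaker.

\begin{lemma}\label{axis}
If an open set $U$ meets $\A$, then $\bigcup_{n\geq1}f^n(U)=\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $z_0\in\A$ and $B(z_0,\delta_0)\subset U$. Then $t_n\to\infty$. By Lemma \ref{cover} we have $f^n(U)\supset B(z_n,\delta_n)$, where $\delta_{n+1}=t_{n+1}\min\{c\delta_n,1/2\}$. Thus $\delta_n\to\infty$. For large $n$ the set $f^n(U)$ therefore contains $[-3\lambda,3\lambda]^{d-1}\times[t_n,t_n+1]$, whose image is the shell $\{t_{n+1}\leq|x|\leq et_{n+1}\}$. Any $y\neq0$ has a preimage $w$, and all the points $w+4\lambda me_1$, $m\in\Z$, are preimages too. One of them lies in the shell once $n$ is large.
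\end{proof}

\begin{proposition}\label{reduce}
Suppose that for every compact set $K\subset\R^d\setminus\A$, almost every point of $K$ returns to $K$ only finitely often. Then $\bigcup_{n\geq1}f^n(U)=\R^d\setminus\{0\}$ for every non-empty open set $U$. In particular $\J(f)=\R^d$.
\end{proposition}

\begin{proof}
Let $P=\bigcup_{n\geq0}f^{-n}(\A)$. Since $f$ is open, by Lemma \ref{axis} it suffices to show that $U$ meets $P$. Suppose that it does not. By the hypothesis, and since preimages of null sets are null, we can choose $z_0\in U$ whose orbit visits each compact subset of $\R^d\setminus\A$ only finitely often.

Put $\delta_k=\operatorname{dist}(z_k,P)$, so that $\delta_0>0$. The set $P$ contains the vertical lines through $2\lambda\Z^{d-1}$, whence $\delta_k\leq\lambda\sqrt{d-1}\leq L\lambda$ and $c\delta_k\leq1/2$. As $f^{-1}(P)\subset P$, Lemma \ref{cover} gives $\delta_{k+1}\geq cr_{k+1}\delta_k$. Consequently
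\begin{equation}\label{bounded}
\sup_n\prod_{k=1}^n cr_k<\infty .
\end{equation}

Call an index $m$ \emph{small} if $cr_m<2$. By \eqref{bounded} there are infinitely many small indices, and $\rho_m\to0$ along them by the choice of $z_0$. Let $m$ be small with $\rho_m\leq\eta$, and let $q>m$ be the first index with $\rho_q>\eta$. It exists, because otherwise \eqref{climb} would give $r_k\to\infty$. We have $r_{m+i}\leq E_\kappa^i(2/c)$ for all $i$, so \eqref{upper} shows that $q-m\to\infty$ as $m\to\infty$ through small indices.

By \eqref{upper} we have $\eta<a^{q-m}r_m\cdots r_q$. By \eqref{climb} we have $t_{m+1}>0$ and then $r_{q+1}\geq E_{\kappa'}^{q-m}(0)$. Hence
\[\prod_{k=m}^{q+1}cr_k\geq\eta c^2(c/a)^{q-m}E_{\kappa'}^{q-m}(0),\]
and this is at least $2$ when $m$ is large. So every sufficiently large index, small or not, starts a finite run of consecutive indices over which the product of the $cr_k$ is at least $2$. Concatenating such runs contradicts \eqref{bounded}.
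\end{proof}

\section{Proof of Theorems \ref{five} and \ref{standard}}\label{secm}

Here $d=3$. Let $N$ be either the Euclidean norm or the maximum norm on $\R^2$. For $u\in Q\setminus\{0\}$ and $i\in\{0,1\}$ put
\[\Sigma_i(u)=\sum_{j\in\Z^2,\ j_1+j_2\equiv i\ (\mathrm{mod}\ 2)}N(u+2j)^{-3}.\]

\begin{lemma}\label{crit}
Property \eqref{M} holds if, for $i=0,1$ and almost every $u\in Q$,
\begin{equation}\label{criterion}
N\bigl(p(\h(u))\bigr)^3\,\Sigma_i(u)<\lambda J_\h(u).
\end{equation}
\end{lemma}

\begin{proof}
Consider the measure $d\mu=N(p(x))^{-3}dx$. Almost every $y$ can be written uniquely as $y=|y|\bigl(p(\h(u)),(-1)^i\h_3(u)\bigr)$ with $u\neq0$ in the interior of $Q$. By \eqref{ext}, $y$ has one preimage in each beam $T_j$ with $j_1+j_2\equiv i$, and no others. Since $N$ is unaffected by changing the sign of a coordinate,
\[\sum_{x\in f^{-1}(y)}N(p(x))^{-3}=\lambda^{-3}\Sigma_i(u).\]
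By \eqref{jac}, $|\det Df|=\lambda^{-2}|y|^3J_\h(u)$ at all these preimages. Changing variables, we find for every Borel set $X$ that
\begin{equation}\label{sub}
\mu(f^{-1}(X))=\int_X\omega\,d\mu,\qquad \omega(y)=\frac{N(p(\h(u)))^3\,\Sigma_i(u)}{\lambda J_\h(u)}<1\quad\text{a.e.}
\end{equation}

Let $K\subset\R^3\setminus\A$ be compact and let $X$ be the set of points of $K$ that return to $K$ infinitely often. Then $\mu(X)<\infty$ and every point of $X$ returns to $X$. Let $B_n$ be the set of points of $\R^3$ whose first visit to $X$ at a positive time occurs at time $n$. Thus $B_1=f^{-1}(X)$ and $B_{n+1}=f^{-1}(B_n\setminus X)$. By \eqref{sub} these sets have finite measure and $\mu(B_n\cap X)\leq\mu(B_n)-\mu(B_{n+1})$. Summing,
\[\mu(X)=\sum_{n\geq1}\mu(B_n\cap X)\leq\mu(B_1)=\int_X\omega\,d\mu .\]
As $\omega<1$ almost everywhere, $X$ is a null set. Proposition \ref{reduce} completes the proof.
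\end{proof}

\begin{remark}
For $e^z$ and the density $(\operatorname{Im}z)^{-2}$ the same computation gives $\omega(w)=\cos^2(\frac12\arg w)$, so the argument recovers Misiurewicz's theorem.
\end{remark}

\begin{lemma}\label{sums}
Let $0<v=|u|_\infty<1$ and $i\in\{0,1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For the Euclidean norm, $\Sigma_i(u)\leq|u|^{-3}+3/2$.
\item For the maximum norm, $\displaystyle\Sigma_i(u)<\frac{\pi^2}{4v\sin^2(\pi v/2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $u=(v,s)$ with $0\leq s\leq v$. We begin with the maximum norm. The points $j$ with $|j|_\infty=n\geq1$ lie on the four sides $j_1=n$, $j_1=-n$, $j_2=n$, $j_2=-n$ of a square. On these sides $|u+2j|_\infty$ is at least $2n+v$, $2n-v$, $2n+s$, $2n-s$ respectively. Each side carries $n$ points with $j_1+j_2$ odd. The points with $j_1+j_2$ even include the corners, and we can distribute them so that the sides receive $n+1$, $n-1$, $n$, $n$ points respectively. Since $(2n+s)^{-3}+(2n-s)^{-3}$ increases with $s$, we obtain
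\[\Sigma_0(u)\leq v^{-3}+S_0(v),\qquad \Sigma_1(u)\leq(2-v)^{-3}+S_1(v),\]
where
\begin{align*}
S_0(v)&=\sum_{n\geq1}\Bigl(\frac{2n+1}{(2n+v)^3}+\frac{2n-1}{(2n-v)^3}\Bigr),\\
S_1(v)&=\sum_{n\geq1}\Bigl(\frac{2n}{(2n+v)^3}+\frac{2n}{(2n-v)^3}\Bigr)-\frac1{(2-v)^3}.
\end{align*}
The bound for $\Sigma_0$ exceeds the bound for $\Sigma_1$ by $\sum_{n\geq0}\bigl((2n+v)^{-3}-(2n+2-v)^{-3}\bigr)\geq0$. As $v(2n\pm1)<2n\pm v$ for $n\geq1$, both are less than $v^{-1}\sum_{n\in\Z}(2n+v)^{-2}$. This is (b).

For (a), note that $v^{-3}$ and $(2-v)^{-3}$ are precisely the terms $j=(0,0)$ and $j=(-1,0)$. Passing to the Euclidean norm increases no term, and each of these two becomes at most $|u|^{-3}$. The functions $S_i$ are convex on $[0,1]$, with $S_i(0)\leq\pi^2/12$ and $S_i(1)=\pi^2/4-1$. Hence $S_i<3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
We check \eqref{criterion} for the Euclidean norm. Let $\theta\in(0,\pi/2)$ be the angle between $\h(u)$ and $e_3$. Since $\theta\leq L|u|$ and $L\geq\pi/2$, Lemma \ref{sums}(a) bounds the left side of \eqref{criterion} by
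\[\sin^3\theta\,\Bigl(\frac{L^3}{\theta^3}+\frac32\Bigr)\leq L^3\Bigl(\frac{\sin\theta}{\theta}\Bigr)^3\Bigl(1+\frac{12}{\pi^3}\theta^3\Bigr).\]
This is less than $L^3$, because
\[\Bigl(\frac{\theta}{\sin\theta}\Bigr)^3\geq\Bigl(1+\frac{\theta^2}{6}\Bigr)^3\geq1+\frac{\theta^2}{2}+\frac{\theta^4}{12}\geq1+\frac{\theta^3}{\sqrt6}\]
and $12\sqrt6<30<\pi^3$. The right side of \eqref{criterion} is at least $\lambda/L^2\geq L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
This time we use the maximum norm. Let $v=|u|_\infty$ and $\theta=\pi v/2$. Polar coordinates give $J_{\h_0}(u)=\theta\sin\theta/|u|^2$. By Lemma \ref{sums}(b), the left side of \eqref{criterion} is less than
\[\Bigl(\frac{v\sin\theta}{|u|}\Bigr)^3\frac{\pi^2}{4v\sin^2\theta}=\frac{v}{|u|}\cdot\frac\pi2J_{\h_0}(u)\leq\lambda J_{\h_0}(u).\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{main}(a) and \ref{higher}(a)}\label{secu}

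When $\lambda$ is much smaller than $L^5$, condition \eqref{criterion} can fail near $u=0$. We therefore treat each passage through the closed cylinder
\[D=\{x:|p(x)|\leq\lambda/2\}\]
as a whole. We show that the volume lost during a passage is regained in the step that follows it.

In this section $d\geq3$, $0<\eps<1$, $\h$ is centred and $\lambda\geq\Lambda_\eps(L)$. We assume that $L\geq L_0$, where $L_0$ is large and depends only on $\eps$ and $d$. In particular $\lambda\geq L^2$ and $a\leq1/L$. Put
\[\tau=\log L+\log\log L+1+\eps/2,\qquad R=L\tau,\]
so that $R\leq L^{3/2}\leq\lambda/2$.

\begin{lemma}\label{passage}
Let $z_0\in D\setminus\A$ and let $q\leq\infty$ be the first index with $z_q\notin D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1\leq k\leq q$ and $r_k\geq L^{3/2}$, then $r_{k+1}\geq\exp\bigl(\frac13r_k^{1/3}-1\bigr)\geq er_k$.
\item If $2\leq k\leq q$ and $r_k\geq R$, then $r_{k+1}\geq e^{\eps/4}r_k$.
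\item If $r_{k-1}<R$ and $r_{k+1}<R$, then $ar_k\leq L^{-1/2}$.
\item The index $q$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa>1/e$, we always have $\log r_{k+1}\geq t_k-1$. For $1\leq k\leq q$, \eqref{lower} gives
\begin{equation}\label{height}
t_k\geq r_k\sin\frac{1-\rho_{k-1}/\lambda}{L}\geq\Bigl(1-\frac{\rho_{k-1}}{\lambda}-\frac1{L^2}\Bigr)\frac{r_k}{L}\geq\frac{r_k}{3L}.
\end{equation}
This implies (i), because there $L\leq r_k^{2/3}$.

(ii) By (i) we may assume that $r_k<L^{3/2}$, and then (i) also shows that $r_{k-1}<L^{3/2}$. So $\rho_{k-1}/\lambda\leq L^{-1/2}$. With $s=r_k/L\geq\tau$, \eqref{height} yields
\[\log(r_{k+1}/r_k)\geq(1-2L^{-1/2})s-1-\log L-\log s .\]
The right side increases for $s\geq\tau$. At $s=\tau$ it equals $\eps/2+o(1)$ as $L\to\infty$.

(iii) The assumption on $\lambda$ gives $\theta_k\leq aR\leq\frac\pi2\cdot\frac{\tau}{\tau+\eps/2}$. Since $\cos(\pi s/2)\geq1-s$ on $[0,1]$, it follows that $t_k\geq\eps r_k/(4\log L)$. On the other hand $t_k\leq1+\log R\leq2\log L$. Thus $r_k\leq8\eps^{-1}\log^2L\leq L^{1/2}$, and $a\leq1/L$ gives the claim.

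(iv) Suppose that $q=\infty$. If $r_k<R$ for all $k\geq2$, then $\rho_k\to0$ by (iii) and \eqref{upper}, so $t_k\to\infty$ by \eqref{climb}, which is absurd. Hence $r_k\to\infty$ by (ii). Now \eqref{lower} shows that all $\rho_k$ are positive and that $\rho_{k+1}\geq2\rho_k$ for large $k$. This is impossible in $D$.
\end{proof}

From now on we write $s_k=r_k/\lambda$.

\begin{lemma}\label{regain}
In the setting of Lemma \ref{passage}, suppose that $s_0\leq1/2$. Then $s_{q+1}\geq1$ and
\[\prod_{k=0}^q\min\{1,s_k\}^d\geq s_{q+1}^{-1/2}.\]
\end{lemma}

\begin{proof}
We have $r_q>\lambda/2\geq\max\{r_0,L^{3/2}\}$. By (i), therefore, $r_k\leq r_q$ for $0\leq k\leq q$. Call $k\in\{0,\dots,q\}$ \emph{low} if $ar_k\leq L^{-1/2}$, and let $n$ be the number of the remaining indices. We claim that
\[n\leq5+4\eps^{-1}\log r_q .\]
This is trivial if $q=1$. Otherwise, by (ii), the indices $2\leq k\leq q$ with $r_k\geq R$ form an interval $\{m,\dots,q\}$ with $q-m\leq4\eps^{-1}\log r_q$. By (iii) every $k$ with $3\leq k\leq m-2$ is low, and the claim follows.

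By \eqref{upper}, $\prod_{k=0}^qar_k\geq a\rho_q>L/2\geq1$. Every factor is at most $r_q$, so the product of the $ar_k$ over the low indices is at least $r_q^{-n}$. Now $s_k=ar_k/L$. Thus $\min\{1,s_k\}\geq(ar_k)^3$ if $k$ is low, and $\min\{1,s_k\}\geq L^{-3/2}\geq1/r_q$ if it is not. Hence
\[\prod_{k=0}^q\min\{1,s_k\}\geq r_q^{-4n}.\]
Finally, by (i) and because $r_q\geq L_0^{3/2}$ is large,
\[\log s_{q+1}\geq\tfrac13r_q^{1/3}-1-\log(2r_q)\geq8dn\log r_q.\qedhere\]
\end{proof}

For $j\in\Z^{d-1}$ let $\langle j\rangle=\max\{1,|j|_\infty\}$. The sum $S=\sum_j\langle j\rangle^{1/2-d}$ is finite and depends only on $d$.

\begin{proposition}\label{suff}
If, in addition to the standing assumptions, $\lambda\geq2^{d+1}SL^{d-1}$, then \eqref{M} holds.
\end{proposition}

\begin{proof}
Let $K\subset\R^d\setminus\A$ be compact. For $x\in K$ let $q(x)\geq0$ be the first time at which the orbit of $x$ is outside $D$. It is finite by Lemma \ref{passage}, and locally bounded because $D$ is closed. So there is $M\geq1$ with $|f^{q(x)+1}(x)|\leq M\lambda$ for all $x\in K$.

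Consider an orbit with $z_n\in K$. None of $z_0,\dots,z_n$ lies on the invariant line $\A$. Put $w_k=\min\{1,s_k\}^d\max\{1,s_k\}^{1/2}$. We claim that
\begin{equation}\label{weights}
w_1\cdots w_n\geq2^{-dn}M^{-1/2}.
\end{equation}
To see this, cut $\{1,\dots,n\}$ into blocks from left to right. Let $m$ be the first index not yet used. If $s_m>1/2$, take the block $\{m\}$, for which $w_m\geq2^{-d}$. Otherwise let $q>m$ be the first index with $z_q\notin D$. If $q<n$, take the block $\{m,\dots,q+1\}$. The product of the $w_k$ over it is at least $1$, by Lemma \ref{regain}. If $q\geq n$, take the final block $\{m,\dots,n\}$. Here $q=n+q(z_n)$, so by the same lemma the product is at least $s_{q+1}^{-1/2}\geq M^{-1/2}$. This proves \eqref{weights}.

Since $s_k^d=w_k\max\{1,s_k\}^{d-1/2}$, \eqref{jac} and \eqref{weights} give
\[|\det Df^n(z_0)|\geq M^{-1/2}\Bigl(\frac{\lambda}{2^dL^{d-1}}\Bigr)^n\prod_{k=1}^n\max\{1,s_k\}^{d-1/2}\]
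for almost every $z_0\in f^{-n}(K)$. Note that $\max\{1,s_k\}\geq\langle j\rangle$ if $z_k\in T_j$. Given $j^0,\dots,j^{n-1}\in\Z^{d-1}$, consider the set of $z_0\in K\cap f^{-n}(K)$ with $z_k\in T_{j^k}$ for all $k<n$. It is mapped injectively into $K$ by $f^n$, so its volume is at most
\[M^{1/2}\vol(K)\,(2S)^{-n}\prod_{k=1}^{n-1}\langle j^k\rangle^{1/2-d}.\]
Only finitely many beams meet $K$. Summing over $j^0,\dots,j^{n-1}$ we get $\vol(K\cap f^{-n}(K))=O(2^{-n})$. By the Borel--Cantelli lemma, Proposition \ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(a) and \ref{higher}(a)]
If $d=3$, then $\Lambda_\eps(L)\geq16SL^2$ for large $L$, so Proposition \ref{suff} gives Theorem \ref{main}(a). If $d\geq4$, take $\eps=1/2$ and regard $\h$ as $L'$ bi-Lipschitz with $L'=\max\{L,L_0\}$. Both $\Lambda_\eps(L')$ and $2^{d+1}S(L')^{d-1}$ are at most $C_dL^{d-1}$ for a suitable $C_d$, and Proposition \ref{suff} applies again.
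\end{proof}

\section{Zorich maps with non-empty quasi-Fatou set}\label{sece}

Our first construction shows that Lemma \ref{passage} has no room to spare. We make the angle estimates in \eqref{upper} and \eqref{lower} almost equalities at the same point.

\begin{proposition}\label{two}
Let $d=3$ and $0<\eps<1$. There is $L_1$ such that if $L\geq L_1$ and $L^2\leq\lambda\leq\Lambda_{-\eps}(L)$, then $\J(f)\neq\R^3$ for some symmetric $L$ bi-Lipschitz $\h$ and some $\kappa>1/e$.
\end{proposition}

\begin{proof}
Asymptotic notation refers to $L\to\infty$ and is uniform in $\lambda$. Put
\[\ell=L-\sqrt L,\qquad s_0=\frac{\pi}{2\ell},\qquad\alpha=\frac{1-s_0}{\ell},\qquad\gamma=\lambda\tan^2\alpha .\]
Then $1/2\leq\gamma\leq\log L$ for large $L$.

\smallskip\noindent\textbf{The map $\h$.}
In polar coordinates $(s,\varphi)$ the square $Q$ is given by $s\leq b(\varphi)$, where $b(\varphi)=1/\max\{|\cos\varphi|,|\sin\varphi|\}$. We have $1\leq b\leq\sqrt2$ and $|b'|\leq\sqrt2$. Choose a continuous piecewise linear function $\chi$, supported in $[s_0-\ell^{-3},s_0+\ell^{-3}]$, with $-\ell^{-2}\leq\chi'\leq\gamma$ and with $\chi(s)=(\gamma-1/\ell)(s-s_0)$ on a very short interval around $s_0$. Then $|\chi|\leq\ell^{-2}$. Define
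\begin{gather*}
\Theta(s,\varphi)=\min\Bigl\{\ell s,\ \frac\pi2-\frac{b(\varphi)-s}{\ell}\Bigr\}+\chi(s)\cos^2\frac\varphi2,\\
\h=(-\sin\Theta\cos\varphi,\,-\sin\Theta\sin\varphi,\,\cos\Theta).
\end{gather*}
The two expressions in the minimum agree at a value $s_1(\varphi)$ with $1/\ell\leq s_1\leq s_0-1/(2\ell^2)$. For each $\varphi$, the function $\Theta$ increases strictly from $0$ to $\pi/2$ on $[0,b(\varphi)]$. So $\h$ is a piecewise smooth, sense-preserving, symmetric homeomorphism onto the hemisphere. In orthonormal polar frames, $D\h$ and its inverse are
\[\begin{pmatrix}\Theta_s&\Theta_\varphi/s\\0&(\sin\Theta)/s\end{pmatrix},\qquad
\begin{pmatrix}1/\Theta_s&-\Theta_\varphi/(\Theta_s\sin\Theta)\\0&s/\sin\Theta\end{pmatrix}.\]
For $s<s_1$ the first matrix is diagonal with entries in $[2\ell/\pi,\ell]$. For $s>s_1$ we have
\[\frac1{\ell+2}\leq\Theta_s\leq\ell,\qquad|\Theta_\varphi|\leq\frac2\ell,\qquad\frac1\ell\leq s\leq\sqrt2,\qquad\sin\Theta\geq\frac12 .\]
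In both regions the two matrices have norm at most $\ell+7$. The square is convex and the hemisphere is geodesically convex, so $\h$ is $(\ell+7)$ bi-Lipschitz for the spherical distance. For two points at Euclidean distance less than $3/L$, the ratio of the spherical to the Euclidean distance is $1+O(L^{-2})$. For points farther apart the $L$-Lipschitz inequality for $\h^{-1}$ is automatic, as $\operatorname{diam}Q<3$. Hence $\h$ is $L$ bi-Lipschitz.

\smallskip\noindent\textbf{The parameter.}
Put $\rho=\lambda s_0$, $t=\rho\tan\alpha$, $r=\rho/\cos\alpha$ and $\kappa=re^{-t}$. Since $\Theta(s_0,0)=\Theta(s_0,\pi)=\pi/2-\alpha$, the map $f$ interchanges the points $(\pm\rho,0,t)$. We have $t=\frac{\pi\lambda}{2L^2}(1+O(L^{-1/2}))$, and so
\[1\leq t\leq\log L+\log\log L+1-\eps+o(1).\]
As $r=t/\sin\alpha$ and $\log t-t$ decreases for $t\geq1$,
\[\log\kappa=\log L+\log t-t+o(1)\geq-1+\eps+o(1).\]
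Thus $\kappa>1/e$ for large $L$.

\smallskip\noindent\textbf{An invariant open set.}
We use cylindrical coordinates in the central beam. There $f$ adds $\pi$ to the azimuth $\varphi$, and acts on the distance $X$ from the axis and the height $Y$ by
\[g_\varphi(X,Y)=\kappa e^{Y}\bigl(\sin\Theta(X/\lambda,\varphi),\ \cos\Theta(X/\lambda,\varphi)\bigr).\]
For $\varphi\in\{0,\pi\}$ this map fixes $(\rho,t)$, with derivative
\[\begin{pmatrix}t\beta_\varphi&\rho\\-\rho\beta_\varphi&t\end{pmatrix},\qquad\beta_0=\frac\gamma\lambda=\frac{t^2}{\rho^2},\qquad\beta_\pi=\frac1{\ell\lambda}.\]
Note that $\rho^2\beta_\pi=O(L^{-1}\log L)$ and $t/\rho\to0$. The derivative of $g_\pi\circ g_0$ at $(\rho,t)$ therefore has trace and determinant
\begin{align*}
t^2\beta_0\beta_\pi-\rho^2(\beta_0+\beta_\pi)+t^2&=(t^4/\rho^4-1)\rho^2\beta_\pi=O(L^{-1}\log L),\\
r^4\beta_0\beta_\pi&=(r/\rho)^4t^2\rho^2\beta_\pi=O(L^{-1}\log^3L).
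\end{align*}
For large $L$ both eigenvalues lie in the open unit disc. So $g_\pi\circ g_0$ maps some small closed elliptical disc $W$ around $(\rho,t)$ into its interior. By continuity the same is true of $g_{\varphi+\pi}\circ g_\varphi$ for $|\varphi|<\varphi_0$, with some $\varphi_0>0$. The bounded open set given by $(X,Y)\in\operatorname{int}W$ and $|\varphi|<\varphi_0$ is mapped into itself by $f^2$, and hence lies in the quasi-Fatou set.
\end{proof}

The remaining examples are local modifications of $\h_0$, in any dimension $d\geq3$. Constants $C$ now depend only on $d$. The map $\h_0$ is bi-Lipschitz, being the composition of the radial map from $Q$ onto the ball of radius $\pi/2$ with the Riemannian exponential map at the pole. At a point $ve_1$ with $0<v\leq1$, and with $\theta=\pi v/2$, its derivative is
\begin{equation}\label{dh}
e_1\mapsto\frac\pi2(\cos\theta\,e_1-\sin\theta\,e_d),\qquad e_i\mapsto\frac{\sin\theta}{v}e_i\quad(2\leq i\leq d-1),
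\end{equation}
which has norm $\pi/2$. At $v=1$ the one-sided derivatives of the extended map agree.

Let $0<\sigma<1$ and $\Omega\in SO(d-1)$. There is a $C/\sigma$ bi-Lipschitz homeomorphism of $\R^{d-1}$ that equals $\sigma\Omega$ near $0$ and the identity outside the unit ball. Indeed, take the radial map whose profile is $\sigma s$ on $[0,1/2]$, linear on $[1/2,1]$ and $s$ beyond. Compose it with $w\mapsto\Omega_{|w|}w$, where $\Omega_s$ is a $C$-Lipschitz path of rotations with $\Omega_s=\Omega$ for $s\leq1/2$ and $\Omega_s=I$ for $s\geq1$.

By translating and scaling we can place this homeomorphism in an arbitrarily small ball around $ve_1$, $0<v<1$. If $\Omega=I$ we use only the radial map, and then $v=1$ is allowed too, since $Q$ is still preserved. We call precomposition of $\h_0$ with this map a \emph{$(\sigma,\Omega)$-modification at $ve_1$}. It keeps the value at $ve_1$ and multiplies the derivative there on the right by $\sigma\Omega$. Finitely many such modifications in small disjoint balls give a centred $C/\sigma$ bi-Lipschitz map. For $d=3$ it is symmetric, because the balls miss the diagonals.

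\begin{proposition}\label{sink}
Let $d\geq3$ and $\lambda>0$. There are a centred $C\max\{1,\lambda\}^{1/(d-1)}$ bi-Lipschitz map $\h$, symmetric if $d=3$, and $\kappa>1/e$ such that $f$ has an attracting cycle. In particular $\J(f)\neq\R^d$.
\end{proposition}

\begin{proof}
\textbf{First case: $\lambda\geq1/(2e)$.}
Define $\sigma\in(0,1)$ by $\sigma^{d-1}=5^{-d}/(2\lambda)$. Let $\Omega$ send $e_1\mapsto e_2\mapsto\dots\mapsto e_{d-1}\mapsto\pm e_1$, with the sign that makes it a rotation. Perform the $(\sigma,\Omega)$-modification at $ve_1$, where $v<1$ is close to $1$. The point
\[x=\lambda(4+v)\bigl(e_1+\cot(\pi v/2)\,e_d\bigr)\]
is fixed by $f$ when $\kappa=|x|e^{-x_d}$. As $v\to1$ we have $\kappa\to5\lambda>1/e$. By \eqref{dh}, $Df(x)$ tends to the linear map
\[e_i\mapsto5\sigma e_{i+1}\quad(i\leq d-2),\qquad e_{d-1}\mapsto\mp\frac{5\pi}{2}\sigma e_d,\qquad e_d\mapsto5\lambda e_1,\]
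whose $d$-th power is $\mp\frac\pi4I$. So $x$ is attracting for $v$ close to $1$.

\smallskip\noindent\textbf{Second case: $\lambda<1/(2e)$.}
We first find a long cycle for the unmodified map. On the plane spanned by $e_1$ and $e_d$, the Zorich map of $\h_0$ acts as
\[g(y,t)=\kappa e^t(\sin\beta y,\cos\beta y),\qquad\beta=\frac{\pi}{2\lambda}.\]
It maps the strip $0<y<2\lambda$ homeomorphically onto the half-plane $y>0$. Fix an integer $n$, large in terms of $\lambda$. For $(\kappa,T)\in[1/e,2n^2]\times[1,n^2]$ let $w_1=(\lambda,-T)$, and let $w_{k+1}$ be the preimage of $w_k$ in the strip. In this proof we write $w_k=(y_k,t_k)$ and $r_k=|w_k|$, so that
\[t_{k+1}=\log(r_k/\kappa),\qquad y_k=r_k\sin\beta y_{k+1},\qquad t_k=r_k\cos\beta y_{k+1}.\]
Note that $1<r_1<2n^2$ and $\lambda<y_2<2\lambda$. Consider the continuous functions
\[F(\kappa,T)=\min_{2\leq k\leq n}t_k,\qquad G(\kappa,T)=T+\log(y_n/\kappa).\]
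If $\kappa=1/e$, then $t_k\geq1$ for all $k\geq2$ by induction, so $F>0$. If $\kappa=2n^2$, then $F\leq t_2<0$. The zero set of $F$ thus separates two opposite sides of the rectangle. It therefore contains a continuum $\Gamma$ joining the other two sides, $T=1$ and $T=n^2$.

On $\Gamma$ we have $\kappa>1/e$ and $t_2,\dots,t_n\geq0$. For $k<n$ this gives $r_k\geq\kappa>2\lambda>y_k$, so $t_k\neq0$. Hence $t_n=0$. For $2\leq k<n$ we have $\beta y_{k+1}\leq\pi/2$, and consequently
\begin{equation}\label{ratio}
2<\frac{r_k}{\lambda}\leq\frac{y_k}{y_{k+1}}\leq\beta r_k .
\end{equation}
Also $r_{k+1}\leq y_{k+1}+t_{k+1}\leq2+\log r_k$ for $k<n$, so $r_k\leq2n^2$ for all $k\leq n$. Now \eqref{ratio} gives $\lambda(2\beta n^2)^{-n}\leq y_n\leq2^{2-n}\kappa$. Thus, on $\Gamma$, we have $G<0$ when $T=1$ and $G\geq n^2-O(n\log n)>0$ when $T=n^2$. Choose a point of $\Gamma$ with $G=0$. There
\[w_n=(\kappa e^{-T},0)=g(w_1),\]
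so the points $w_k$ form a cycle. Since $r_n=y_n$, \eqref{ratio} yields
\[r_1\cdots r_n\leq r_1y_2\lambda^{n-2}\leq4n^2\lambda^{n-1}.\]

Now perform the $(1/4,I)$-modification once at each of the points $v_ke_1$, where $v_k=\min\{y_k/\lambda,2-y_k/\lambda\}\in(0,1]$. The cycle survives. By \eqref{dh}, at each of its points $x$ the operator norm of the derivative satisfies
\[|Df(x)|=|f(x)|\max\Bigl\{1,\frac{\pi}{8\lambda}\Bigr\}\leq\frac{|f(x)|}{2\lambda}.\]
Hence $|Df^n(x)|\leq4n^2/(2^n\lambda)<1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(b) and \ref{higher}(b)]
Theorem \ref{higher}(b) is immediate from Proposition \ref{sink}. Let $d=3$ and take $L_1$ from Proposition \ref{two}, so large that $\Lambda_{-\eps}(L)\geq L^2$ for $L\geq L_1$. If $\lambda\geq L^2$, apply that proposition. If $L_1^2\leq\lambda<L^2$, apply it with $\sqrt\lambda$ in place of $L$. If $\lambda<L_1^2$, Proposition \ref{sink} gives an example that is $CL_1$ bi-Lipschitz, which suffices once $L\geq CL_1$.
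\end{proof}

\section{Questions and Remarks}\label{secq}

\subsection{Maps that are not centred}
Let $d=3$ and suppose that $\xi=\h(0)$ satisfies $|\xi_1|\neq|\xi_2|$. Then for every $\lambda$ there are arbitrarily large $\nu$ with $\J(\Zn)\neq\R^3$, however close $\xi$ is to the pole.

Indeed, $\xi_3>0$, and the ray $\{\nu p(\xi):\nu>0\}$ leaves $Q$ through the interior of a side. So $\h_3(\nu p(\xi))<-2\delta$ for some $\nu>0$ and $\delta>0$. Linear flows on the torus $\R^2/4\Z^2$ are recurrent, so this inequality holds for arbitrarily large $\nu$. Take such a $\nu$ and let $B=B(0,\kappa^{-2})$. Then $f(B)$ lies within $O(1/\kappa)$ of $\kappa\xi$. For large $\nu$ it follows that $f^2(B)\subset\{x_3<-\delta\kappa\}$, and so $f^3(B)\subset B(0,\kappa e^{-\delta\kappa})\subset B$.

\subsection{Exact thresholds}
Theorem \ref{main} concerns the worst map with a given bi-Lipschitz constant, and says nothing about the exact range of scale factors for one particular $\h$. For $\h_0$, condition \eqref{criterion} fails near $u=0$ as soon as $\lambda<\pi/2$. However, our counterexamples for small $\lambda$ require a modification of $\h_0$.

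\begin{question}
Let $d=3$ and $\h=\h_0$. Does \eqref{M} fail for every $\lambda<\pi/2$?
\end{question}

For $d\geq4$ we have found only the order of the threshold.

\begin{question}
As $L\to\infty$, can the constants $c_d$ and $C_d$ in Theorem \ref{higher} be taken arbitrarily close to each other? If so, what is their common limit?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} A.~Agoro and A.~N. Fletcher. Line, spiral, dense in space. Preprint, arXiv:2605.28470, 2026.

\bibitem{Ber} W.~Bergweiler. Karpi\'nska's paradox in dimension 3. \emph{Duke Math. J.}, 154:599--630, 2010.

\bibitem{BN} W.~Bergweiler and D.~A. Nicks. Foundations for an iteration theory of entire quasiregular maps. \emph{Israel J. Math.}, 201:147--184, 2014.

\bibitem{DK} R.~L. Devaney and M.~Krych. Dynamics of $\exp(z)$. \emph{Ergodic Theory Dynam. Systems}, 4:35--52, 1984.

\bibitem{DH} A.~Douady and J.~H. Hubbard. A proof of Thurston's topological characterization of rational functions. \emph{Acta Math.}, 171:263--297, 1993.

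\bibitem{FN} A.~N. Fletcher and D.~A. Nicks. Iteration of quasiregular tangent functions in three dimensions. \emph{Conform. Geom. Dyn.}, 16:1--21, 2012.

\bibitem{FP} A.~Fletcher and J.~Pratscher. A complete realization of the orbits of generalized derivatives of quasiregular mappings. arXiv:1908.11320.

\bibitem{IM} T.~Iwaniec and G.~Martin. \emph{Geometric Function Theory and Non-linear Analysis}. Oxford University Press, 2001.

\bibitem{Lyu} M.~Yu. Lyubich. Measurable dynamics of the exponential. \emph{Sib. Math. J.}, 28:780--793, 1987.

\bibitem{Mis} M.~Misiurewicz. On iterates of $e^z$. \emph{Ergodic Theory Dynam. Systems}, 1:103--106, 1981.

\bibitem{Rees} M.~Rees. The exponential map is not recurrent. \emph{Math. Z.}, 191:593--598, 1986.

\bibitem{Tsa} A.~Tsantaris. Julia sets of Zorich maps. \emph{Ergodic Theory Dynam. Systems}, 43, 2023. Numbering as in arXiv:2012.11053.

\bibitem{Zor} V.~A. Zorich. The theorem of M.~A. Lavrent'ev on quasiconformal mappings in space. \emph{Mat. Sb.}, 74:417--433, 1967.

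\end{thebibliography}
\end{document}
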